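\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Eu}{{\rm Eu}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\Rea}{\mathop{\rm Re}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Euler obstruction and polar invariants of analytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Seade--Tib\u ar--Verjovsky formula for the global Euler
obstruction from algebraic varieties to all pure dimensional complex
analytic sets, in balls of any radius. The mean error is at most a
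dimensional constant times the number of polar points near the boundary,
and this order is optimal. We recover the algebraic formula, and obtain an
asymptotic one for transcendental sets of order zero, which can fail in
every positive order.
\end{abstract}

\maketitle

\section{Introduction}

MacPherson's local Euler obstruction $\Eu_Y(x)$ \cite{MP} is, by a theorem
of L\^e and Teissier \cite{LT}, an alternating sum of local polar
multiplicities. For an algebraic variety $Y\subset\bC^N$ of pure dimension
$d$, Seade, Tib\u ar and Verjovsky \cite{STV} introduced a global Euler
obstruction and proved that
\begin{equation}\label{eq:stv}
\Eu(Y)=\sum_{i=1}^{d+1}(-1)^{d-i+1}\alpha_Y^{(i)} .
\end{equation}
Here $\alpha_Y^{(i)}$ counts the Morse points of a generic linear function
on a generic slice of $Y_\reg$ of codimension $i-1$, and
$\alpha_Y^{(d+1)}=\deg Y$. The formula has been extended to constructible
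functions and MacPherson cycles \cite{ST}, to fibres of polynomials
\cite{DG}, and to the bidegrees of the conormal variety \cite{MRWW}. These
extensions all concern algebraic sets. For a transcendental $Y$, the degree
is infinite \cite{Sto} and the topology may be infinite too.

We remove here the hypothesis that $Y$ is algebraic. Fix a scale $r$, take
a random ball $B$ of radius comparable to $r$ and a random flag $F$ of
linear subspaces, and count only the Morse points lying in
$B\setminus\{0\}$. We show that, for every analytic set $Y$,
\begin{equation}\label{eq:main}
\bE\,\Bigl|\Eu(Y\cap B)-\Eu_Y(0)
-\sum_{i=1}^{d+1}(-1)^{d-i+1}\alpha_Y^{(i)}(B,F)\Bigr|
\le C\,\mu_Y(A_r).
\end{equation}
On the right, $\mu_Y(A_r)$ is the mean number of these same Morse points in
the shell $A_r=\{r/2<|x|<2r\}$, and $C$ depends only on $N$. There is no
assumption on the singularities or on the growth of $Y$.

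If $Y$ is algebraic, the right hand side tends to $0$ as $r\to\infty$, and
we get \eqref{eq:stv}. We also get an exact formula at all finite scales,
apart from a set whose size is bounded by the polar invariants. If $Y$ is
transcendental of order zero, \eqref{eq:stv} survives as an asymptotic
formula. This applies to almost every fibre of every entire function of
order zero.

The closest analytic work goes back to Griffiths \cite{Gr}, who related
curvature integrals of analytic sets in balls to Crofton formulas; see also
\cite{LS}. Integral formulas for the Euler obstruction were proved in the
limit $r\to0$ by Loeser \cite{Lo} and Dutertre \cite{Dut}, and in the limit
$r\to\infty$, for algebraic sets, in \cite[\S6]{DG}. We know of no earlier
uniform estimate at a finite scale. The model for \eqref{eq:main} is
Ahlfors' theory of covering surfaces \cite{Ah}, where the Riemann--Hurwitz
relation holds up to a boundary term.

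We slice by pencils as in \cite{STV}, and use Morse theory on a ball as in
\cite{HL}. At a finite radius, additional critical points appear on the
sphere. The new step is to bound their mean number by a weighted volume of
the conormal space, and to bound that volume by $\mu_Y(A_r)$.

In \S\ref{s:remarks} we show that the order of the error and the growth
condition are optimal, and that some averaging over balls is necessary. For
curves it is enough to average over the radius. For $d\ge2$ we also move
the centre slightly, and we do not know whether this can be avoided.

\section{Euler obstruction in a ball}

Let $B_r\subset\bC^N$ be the open ball of centre $0$ and radius $r$. Let
$Y$ be a reduced closed analytic subset, of pure dimension $d<N$, of a
neighbourhood of $\bar B_{2r}$. Fix a complex analytic Whitney
stratification $\cW$ of $Y$, in which $\{0\}$ is a stratum if $0\in Y$. We
extend $\Eu_Y$ by zero outside $Y$. We write $\chi(S,\varphi)$ for the
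Euler integral of a constructible function $\varphi$ over a relatively
compact subanalytic set $S$. It is additive in $S$.

\begin{definition}
For a ball $B\subset B_{2r}$, put $\Eu(Y\cap B)=\chi(\bar B,\Eu_Y)$.
\end{definition}

When $\partial B$ is transversal to $\cW$, Dubson's theorem \cite{Du}
identifies this number with the obstruction to extending an outward vector
field as a nowhere zero section of the Nash bundle. For algebraic $Y$ and
large $r$ we have $\Eu(Y\cap B_r)=\Eu(Y)$, see \cite[\S2]{STV}.

Put $\rho_a(x)=|x|^2-2\Rea\langle x,a\rangle$. Let $\cB_r$ be the family of
round balls
\[
B=\{\rho_a<c\},\qquad |a|\le r/4,\quad r^2\le c\le 2r^2,
\]
with the uniform probability measure in $(a,c)$. It contains $B_r$, and
every $B\in\cB_r$ satisfies
$\bar B_{3r/4}\subset B\subset\bar B\subset B_{7r/4}$.

\subsection{Properties of $\Eu(Y\cap B)$}\label{ss:prop}
We identify a complex linear form $\xi$ with the real covector
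$2\Rea\xi$. Then $d\rho_a$ at $x$ is the form
$\nu=\langle\,\cdot\,,x-a\rangle$. Let $\Lambda$ be the closure of the
conormal bundle of $Y_\reg$. We use the following standard facts on
characteristic cycles; see \cite[\S\S9.4, 9.5, 9.7]{KS} and
\cite[Ch.~5]{Sch}.

\begin{enumerate}
\item[(P1)] $CC(\Eu_Y)=\pm\Lambda$. If $H$ is a complex hyperplane, then
$\Eu_{Y\cap H}=\Eu_Y|_H$ on the open set where $H$ is transversal to $\cW$.

\item[(P2)] Let $B=\{\rho_a<c\}$ have boundary transversal to $\cW$. The
support of $CC(\Eu_Y\cdot 1_{\bar B})$ equals $\Lambda$ over $B$. Over
$x\in\partial B$ it is contained in
$\{\xi-s\nu\mid \xi\in\Lambda_x,\ s\ge0\}$.

\item[(P3)] Let $\varphi$ be subanalytically constructible, let $f$ be real
analytic, and let ${\rm supp}\,\varphi\cap\{u_0\le f\le u_1\}$ be compact.
Suppose that, over this set, the graph of $df$ meets the support of
$CC(\varphi)$ in finitely many points, all with $u_0<f<u_1$. Then
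$\chi(\{u_0<f\le u_1\},\varphi)$ is the sum of the local intersection
numbers. Suppose that near one of these points $\varphi$ is the indicator
function of a manifold, possibly with boundary, and that $f$ has a
nondegenerate critical point of index $k$ on the stratum concerned. Then
the local number is $(-1)^k$.
\end{enumerate}

\section{Lefschetz pencils and Main Theorem}

Let $F=(\bC^N=L_0\supset L_1\supset\dots\supset L_N=0)$ be a complete flag
of linear subspaces, chosen with the unitarily invariant probability
measure. Let $l_i$ be a linear form on $L_{i-1}$ with kernel $L_i$.
Repeated use of Sard's theorem gives the usual general position statement.

\begin{lemma}\label{l:generic}
For almost every $F$, each $L_i$ is transversal to $\cW$ away from $0$, and
the critical points of $l_i$ on $(Y_\reg\cap L_{i-1})\setminus\{0\}$ are
nondegenerate. They also avoid any nowhere dense analytic subset of $Y$
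given in advance. \qed
\end{lemma}

\subsection{The polar invariants of a region}
Let $U$ be a Borel set. For $1\le i\le d$, let $\alpha_Y^{(i)}(U,F)$ be the
number of critical points of $l_i$ on $Y_\reg\cap L_{i-1}$ which lie in
$U\setminus\{0\}$. Let $\alpha_Y^{(d+1)}(U,F)$ be the number of points of
$Y_\reg\cap L_d$ in $U\setminus\{0\}$. Put
\[
\bar\alpha_Y^{(i)}(U)=\bE_F\,\alpha_Y^{(i)}(U,F),\qquad
\mu_Y(U)=\sum_{i=1}^{d+1}\bar\alpha_Y^{(i)}(U).
\]
These are positive measures. They are finite on $\bar B_{2r}$, by uniform
finiteness in subanalytic families. Finally put
\[
P_Y(r)=\Eu_Y(0)+\sum_{i=1}^{d+1}(-1)^{d-i+1}\bar\alpha_Y^{(i)}(B_r),
\qquad
\cE_Y(r)=\bE_{B\in\cB_r}\bigl|\Eu(Y\cap B)-P_Y(r)\bigr| .
\]

\begin{theorem}\label{t:main}
There are constants $C,\e>0$, depending only on $N$, such that the
following holds for every analytic set $Y$ of pure dimension $d<N$ in a
neighbourhood of $\bar B_{2r}\subset\bC^N$.
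\begin{enumerate}
\item[(a)] Inequality \eqref{eq:main} holds, the mean being taken over
independent $B\in\cB_r$ and $F$. Moreover $\cE_Y(r)\le C\mu_Y(A_r)$.

\item[(b)] If $\mu_Y(A_r)<\e$, then for every $B\in\cB_r$, in particular
for $B=B_r$, the number $\Eu(Y\cap B)$ is the integer nearest to $P_Y(r)$.

\item[(c)] Let $Y$ be nonsingular and $0\notin Y$. For almost every
$(B,F)$, the space $Y\cap\bar B$ has the homotopy type of a CW complex with
$\alpha_Y^{(d+1-k)}(B,F)$ cells of dimension $k$ for $0\le k\le d$, and
some further cells whose mean total number is at most $C\mu_Y(A_r)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:alg}
If $Y\subset\bC^N$ is algebraic, then \eqref{eq:stv} holds. Moreover,
$\Eu(Y\cap B_r)$ is the integer nearest to $P_Y(r)$ for all $r>0$ outside a
set of measure at most $C\sum_i\alpha_Y^{(i)}$ with respect to $dr/r$.
\end{corollary}

For $Y$ closed in $\bC^N$, we call
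$\lambda=\limsup_{r\to\infty}\log^+\mu_Y(B_r)/\log r$ the \emph{polar
order} of $Y$. If $\mu_Y=0$, then $\cE_Y=0$, and we leave this case aside.

\begin{corollary}\label{c:order}
One has $\liminf_{r\to\infty}\cE_Y(r)/\mu_Y(B_r)\le C(4^\lambda-1)$. If
$\lambda=0$, then
\begin{equation}\label{eq:asym}
\cE_Y(r)=o\bigl(\mu_Y(B_r)\bigr)
\end{equation}
as $r\to\infty$ outside a set of logarithmic density zero.
\end{corollary}

\section{Proof of the Main Theorem}

We rescale so that $r=1$, and write $A=A_1$ and $n=N-1$. The letter $C$
denotes positive constants which depend only on $N$. For $d=0$ the theorem
is immediate, since $\mu_Y$ counts the points of $Y\setminus\{0\}$. We
assume $d\ge1$.

Let $\check\bP^n$ be the projective space of linear forms. Let
$\bar Z\subset A\times\check\bP^n$ be the projectivization of $\Lambda$
over $A$, and let $Z$ be its part over $Y_\reg$. Thus $Z$ is a complex
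manifold of dimension $n$, and $\dim(\bar Z\setminus Z)<n$. We represent a
point of $Z$ by $(x,\xi)$ with $|\xi|=1$, and a tangent vector by
$(\dot x,\dot\xi)$ with $\dot\xi\perp\xi$. Since a conormal bundle is conic
and Lagrangian, any two tangent vectors satisfy
\begin{equation}\label{eq:leg}
\xi(\dot x)=0,\qquad \dot\xi(\dot x')=\dot\xi'(\dot x).
\end{equation}
Put $t=|\xi(x)|/|x|\in[0,1]$. On $Z^\circ=Z\cap\{t>0\}$ consider the
Hermitian metric
\[
g=t^2|\dot x|^2+|\dot\xi|^2 ,
\]
and let $V$ be the volume of $Z^\circ$ for $g$. We also record that, for
$x\in A$ and $|a|\le1/4$,
\begin{equation}\label{eq:nu}
\Rea\nu(x)\ge\tfrac18,\qquad \tfrac14\le|\nu|\le\tfrac94,\qquad
|\nu(x)|\ge\tfrac13|\nu|\,|x| .
\end{equation}

\subsection{One pencil}
Let $l=l_1$, $H=L_1$ and $B=\{\rho_a<c\}\in\cB_1$. Call
$x\in Y\cap\partial B$ a \emph{rim point} if $l(x)\ne0$ and, for some
$s>0$,
\[
\zeta(x,s):=\frac{l}{l(x)}+s\nu\ \in\ \Lambda_x .
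\]
Let $\beta$ be the number of rim points.

We solve this relation for $l$. Write $s=\sigma/(1-\sigma)$ with
$0<\sigma<1$, and put
\[
\kappa=\frac{\sigma}{1-\sigma+\sigma\nu(x)},\qquad
\eta(x,\xi,\sigma)=\xi-\kappa\,\xi(x)\,\nu .
\]
By \eqref{eq:nu}, $\kappa$ and its first derivatives are bounded. The form
$\zeta=\zeta(x,s)$ takes the value $1+s\nu(x)\ne0$ at $x$. Hence, for all
$x\in A\setminus H$ and $s>0$,
\begin{equation}\label{eq:inverse}
\eta(x,\zeta(x,s),\sigma)=l/l(x).
\end{equation}
For an arbitrary form $\xi$, the value of $\eta$ at $x$ is
\begin{equation}\label{eq:etax}
\eta(x)=\frac{(1-\sigma)\,\xi(x)}{1-\sigma+\sigma\nu(x)} .
\end{equation}
So the map $G_a(x,[\xi],\sigma)=([\eta],\rho_a(x))$ is defined wherever
$\xi(x)\ne0$. It restricts to a map
\[
G_a:Z^\circ\times(0,1)\longrightarrow\check\bP^n\times\mathbb R
\]
between manifolds of real dimension $2n+1$. By \eqref{eq:inverse}, each rim
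point on $Y_\reg$ gives a point of $G_a^{-1}([l],c)$.

\begin{lemma}\label{l:pencil}
For every $a$ and almost every $([l],c)$, all rim points lie on $Y_\reg$,
and
\[
\bigl|\chi(\bar B\setminus H,\Eu_Y)-(-1)^d\alpha_Y^{(1)}(B,F)\bigr|
\le\beta .
\]
If $Y$ is nonsingular, then up to homotopy $Y\cap\bar B$ is obtained from
$Y\cap\bar B\cap H$ by attaching $\alpha_Y^{(1)}(B,F)$ cells of dimension
$d$ and at most $\beta$ other cells.
\end{lemma}

\begin{proof}
By Sard's theorem and a count of dimensions, the following conditions hold
for almost every $([l],c)$.
\begin{enumerate}
\item[(i)] $\partial B$ is transversal to $\cW$.
\item[(ii)] $l\notin\Lambda_x$ for $x\in{\rm Sing}\,Y\cup\{0\}$. The
critical points of $l$ on $Y_\reg$ are nondegenerate and lie outside
$H\cup\partial B$.
\item[(iii)] $([l],c)$ is a regular value of $G_a$ on
$Z^\circ\times(0,1)$. It is not a value of $G_a$ on
$(\bar Z\setminus Z)\times(0,1)$, which has real dimension at most $2n-1$.
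\end{enumerate}
By (iii), every rim point $x$ lies on $Y_\reg$. It is a critical point of
$\log|l|^2$ on $S=Y_\reg\cap\partial B$, and we claim that it is
nondegenerate. Its Hessian is the restriction to $T_xS$ of the Hessian $Q$
of $\log|l|^2+s\rho_a$ on $Y_\reg$. If $\dot x\ne0$ were in the kernel, we
would have $Q(\dot x,\cdot)+\dot s\,d\rho_a=0$ on $T_xY$ for some real
$\dot s$. The derivative of $(x,s)\mapsto(x,\zeta(x,s))$ along
$(\dot x,\dot s)$ would then be tangent to $\Lambda$. By
\eqref{eq:inverse}, this gives a nonzero vector in the kernel of $dG_a$,
contrary to (iii).

Let $\varphi=\Eu_Y\cdot1_{\bar B}$ and $f=|l|^2$. By subanalytic
triviality, $\chi(\{0<f\le u_0\},\varphi)=0$ for small $u_0>0$. Choose such
a $u_0$, smaller than the values of $f$ at the critical points of $l$ in
$B$, and different from its values at the rim points.

By (P2), over $\{f\ge u_0\}$ the graph of $df$ can meet $CC(\varphi)$ only
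at critical points of $l$ on $Y_\reg\cap B$ and at rim points. These points
are isolated. They form a compact set, because (i) bounds $s$, so they are
finite in number. A critical point of $l$ has index $d$ for $f$, and a rim
point contributes $\pm1$. The inequality now follows from (P3).

If $Y$ is nonsingular, then $Y\cap\bar B\cap\{f\le u_0\}$ retracts by
deformation onto $Y\cap\bar B\cap H$. Apply Morse theory on the manifold
with boundary $Y\cap\bar B$. At a boundary point with $f\ge u_0$ which is
not a rim point, $df+s\,d\rho_a\ne0$ on $TY$ for all $s\ge0$. There is then
an inward tangent vector along which $f$ decreases, so such points do not
change the homotopy type. Each remaining critical point attaches one cell.
\end{proof}

\subsection{The number of rim points}

\begin{lemma}\label{l:rim}
$\bE_{B,l}\,\beta\le CV$.
\end{lemma}

\begin{proof}
By the area formula, for fixed $a$ the mean of $\beta$ is at most
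$C\int|{\rm Jac}\,G_a|$, the integral being over $Z^\circ\times(0,1)$.

A $g$-unit vector has $|\dot\xi|\le1$ and $|\dot x|\le1/t$. Since
$\xi(\dot x)=0$, the derivative of $\eta$ along it is
\[
\dot\eta=\dot\xi-\kappa\,\dot\xi(x)\,\nu-\xi(x)\,(\kappa\nu)^{\textstyle\cdot}.
\]
As $|\xi(x)|\le2t$, we get
\[
|\dot\eta|\le C,\qquad |\partial_\sigma\eta|\le Ct,\qquad
|\dot\rho_a|\le C/t,\qquad \partial_\sigma\rho_a=0 .
\]
In the Jacobian matrix, multiply the row of $\rho_a$ by $t$ and divide the
column of $\sigma$ by $t$. The determinant is unchanged. The row of
$\rho_a$ is now bounded by $C$, and the $2n$ rows of $[\eta]$ are bounded
by $C/|\eta|$. Therefore
\begin{equation}\label{eq:jac}
|{\rm Jac}\,G_a|\le C|\eta|^{-2n}.
\end{equation}

Let $\delta$ be the distance from $\xi$ to the line $\bC\nu$. Then
$|\eta|\ge\delta$, and \eqref{eq:etax} gives $|\eta|\ge t(1-\sigma)/C$. If
$\delta<1/10$, then $t\ge1/5$ by \eqref{eq:nu}. In all cases it follows
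that
\begin{equation}\label{eq:sigma}
\int_0^1|\eta|^{-2n}\,d\sigma\le C\delta^{1-2n}.
\end{equation}
Now fix $(x,\xi)$ and let $a$ vary. The number $|\nu|\,\delta$ is the
distance from $\nu$ to $\bC\xi$. It is thus the distance from $a$ to a
complex affine line of $\bC^N$, which has real codimension $2n$. Hence
$\int_{|a|\le1/4}\delta^{1-2n}\,da\le C$, uniformly in $(x,\xi)$. It
remains to integrate over $Z^\circ$.
\end{proof}

\subsection{The volume of the conormal space}

\begin{lemma}\label{l:volume}
$V\le C\mu_Y(A)$.
\end{lemma}

\begin{proof}
For $z=(x,\xi)\in Z^\circ$, put $W=\ker\xi$. By \eqref{eq:leg}, the map
$(\dot x,\dot\xi)\mapsto(t\dot x,\dot\xi|_W)$ is an isometry from
$(T_zZ,g)$ onto a Lagrangian subspace $T_z\subset W\oplus W^*$.

Let $T\subset W\oplus W^*$ be any Lagrangian subspace and let $K\subset W$
be a subspace. Denote by $J_K(T)$ the absolute value of the determinant of
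the projection $T\to W/K\oplus K^*$. Put
\[
\Psi(T)=\sum_{j=0}^n\ \int_{\dim K=n-j}J_K(T)^2\,dK ,
\]
where $dK$ is the invariant probability measure on the Grassmannian of $W$.

We first check that $J_K(T)\ne0$ for some $K$; this is a form of a lemma of
Arnold \cite[\S41]{Ar}. Let $S$ be the image of $T$ in $W$, and let $K$ be
a complement of $S$. If $(w,\theta)\in T$ projects to zero, then
$w\in S\cap K=0$. Since $T$ is isotropic, $\theta$ then vanishes on $S$. It
also vanishes on $K$, so $\theta=0$. Thus the continuous function $\Psi$ is
positive on the compact Lagrangian Grassmannian, and
\begin{equation}\label{eq:psi}
\Psi\ge1/C .
\end{equation}

For $0\le j\le n$, let $M_j$ be the manifold of pairs $(z,K)$ with
$z\in Z^\circ$, $K\subset W$ and $\dim K=n-j$. Since $\xi(x)\ne0$, there is
a holomorphic map
\[
\Phi_j(z,K)=(K,L),\qquad L=K+\bC x,
\]
from $M_j$ to the manifold of partial flags $L_{j+1}\subset L_j$. Both
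manifolds have dimension $n+j(n-j)$.

The fibre over $(L_{j+1},L_j)$ consists of the points of $Z^\circ$ with
$x\in L_j$ and $\xi|_{L_{j+1}}=0$. For almost every flag it is empty if
$j>d$. If $j\le d$, each such $x$ is counted by $\alpha_Y^{(j+1)}(A,F)$,
and it determines $[\xi]$ because $L_j$ is transversal to $Y_\reg$. So the
area formula gives
\begin{equation}\label{eq:crofton}
\sum_{j=0}^n\int_{M_j}|\det d\Phi_j|^2\,dK\,d{\rm vol}_g\le C\mu_Y(A).
\end{equation}

Let us compute the determinant. Write $x_K$ for the image of $x$ in the
Hermitian space $\bC^N/K$. A tangent vector to the target is given by
\[
\dot K\in{\rm Hom}(K,\bC^N/K)\qquad\text{and}\qquad
\dot L(x)/|x_K|\in\bC^N/L .
\]
These coordinates give the invariant volume, up to a constant: the first
one is the projection to the Grassmannian, and the second is an isometry on
the tangent space to the fibre $\bP(\bC^N/K)$.

On $M_j$ we have $\xi\circ\dot K=-\dot\xi|_K$ and $\dot L(x)=\dot x$ modulo
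$L$. The variations of $K$ with $z$ fixed map isometrically onto
${\rm Hom}(K,W/K)$. So $|\det d\Phi_j|$ is the absolute determinant of
\[
T_zZ\longrightarrow K^*\oplus\bC^N/L,\qquad
(\dot x,\dot\xi)\longmapsto\bigl(\dot\xi|_K,\ \dot x/|x_K|\bigr).
\]
Here $\dot x\in W$, and the projection $W/K\to\bC^N/L$ has absolute
determinant $|\xi(x)|/|x_K|$. We obtain
\[
|\det d\Phi_j|=\frac{|\xi(x)|}{t^j\,|x_K|^{j+1}}\;J_K(T_z).
\]
For $j=0$ we have $K=W$, and the factor in front of $J_K$ equals $1$. For
$j\ge1$ it is at least $t^{1-j}|x|^{-j}\ge2^{-j}$. The left hand side of
\eqref{eq:crofton} is therefore at least
$4^{-n}\int_{Z^\circ}\Psi(T_z)\,d{\rm vol}_g$, and \eqref{eq:psi} concludes
the proof.
\end{proof}

\subsection{End of the proof}
Let $\beta^{\rm tot}_Y$ be the sum of the numbers of rim points of the $d$
pencils $l_i$ on $Y\cap L_{i-1}$, in the balls $B\cap L_{i-1}$. We claim
that
\begin{equation}\label{eq:total}
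\bE_{B,F}\,\beta^{\rm tot}_Y\le C\mu_Y(A).
\end{equation}
Lemmas \ref{l:rim} and \ref{l:volume} give this bound for the first pencil.
For the others we use induction on $d$, applied to $Y'=Y\cap H\subset H$.

The ball $B\cap H$ has parameters $(a_H,c)$, where $a_H$ is the orthogonal
projection of $a$ to $H$. Their law has density at most $C$ with respect to
the measure on the family $\cB_1$ of $H$. Given $H$, the rest of the flag
is uniformly distributed and independent of $B$. By Lemma \ref{l:generic},
$\alpha_{Y'}^{(i)}=\alpha_Y^{(i+1)}$ almost surely, so
$\bE_H\,\mu_{Y'}(A)\le\mu_Y(A)$. This proves \eqref{eq:total}.

By (P1) and additivity, for almost every $H$ we have
\[
\Eu(Y\cap B)-\Eu_Y(0)
=\Eu(Y'\cap B)-\Eu_{Y'}(0)+\chi(\bar B\setminus H,\Eu_Y).
\]
Apply this identity and Lemma \ref{l:pencil} to the successive slices, down
to dimension zero. The absolute value in \eqref{eq:main} is then almost
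surely at most $\beta^{\rm tot}_Y$, and \eqref{eq:total} gives
\eqref{eq:main}. Since $B$ and $B_1$ differ only inside $A$, we have
\[
\sum_i\bigl|\bar\alpha_Y^{(i)}(B)-\bar\alpha_Y^{(i)}(B_1)\bigr|\le\mu_Y(A),
\]
and the bound on $\cE_Y(1)$ follows. This proves (a). The second assertion
of Lemma \ref{l:pencil} gives (c) in the same way.

For (b), suppose that $\bar Z$ has a point with $3/4\le|x|\le7/4$ and
$t\ge1/3$. A neighbourhood of fixed size of this point in
$\bC^N\times\check\bP^n$ lies over $A$ and has $t\ge1/6$. There $g$ is
comparable to the product metric. Lelong's lower bound for the volume of an
analytic set gives $V\ge1/C$. By Lemma \ref{l:volume}, there is no such
point if $\mu_Y(A)<\e$ and $\e$ is small enough. By \eqref{eq:nu}, we then
have
\begin{equation}\label{eq:nonchar}
d\rho_a(x)\notin\Lambda_x\qquad\text{for } |a|\le1/4,\quad
3/4\le|x|\le7/4 .
\end{equation}
Given $B=\{\rho_a<c\}\in\cB_1$, consider the function
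\[
u=\frac{|x|^2-9/16}{(|x|^2-9/16)+(c-\rho_a)}
\]
on the open set where the denominator is positive. We have
$\{0\le u\le1\}=\bar B\setminus B_{3/4}$, and on the level $u=s$ the
covector $du$ is a positive multiple of $d\rho_{sa}$. By
\eqref{eq:nonchar} and (P3), $\Eu(Y\cap B)=\Eu(Y\cap B_{3/4})$. This
integer is thus independent of $B$. By (a), its distance to $P_Y(1)$ is at
most $C\e$, which we may take less than $1/2$. Theorem \ref{t:main} is
proved. \qed

\begin{proof}[Proof of Corollary \ref{c:alg}]
Transversal intersections and nondegenerate critical points persist when
$F$ is deformed to a generic affine flag. Hence
$\bar\alpha_Y^{(i)}(\bC^N)\le\alpha_Y^{(i)}$, and
\[
\int_0^\infty\mu_Y(A_r)\frac{dr}r=\mu_Y(\bC^N)\log4
\le\log4\sum_i\alpha_Y^{(i)} .
\]
With Theorem \ref{t:main}(b), this gives the second assertion. This way of
counting exceptional scales is familiar from quantitative stratification
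\cite{CN}.

For the first assertion, use Fubini's theorem to place the origin outside
$Y$, so that almost every flag through it is generic in the sense of
\cite{STV}. As $r\to\infty$, $P_Y(r)$ then tends to the right hand side of
\eqref{eq:stv}, while $\mu_Y(A_r)\to0$. Apply Theorem \ref{t:main}(b) to
$B_r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:order}]
For large $r$, put $q(r)=\mu_Y(B_{2r})/\mu_Y(B_{r/2})\ge1$. Theorem
\ref{t:main}(a) gives $\cE_Y(r)\le C(q(r)-1)\mu_Y(B_r)$. By telescoping,
\[
\int_{r_0}^R\log q(r)\frac{dr}r\le\log4\cdot\log\mu_Y(B_{2R})+O(1)
\le(\lambda\log4+o(1))\log R .
\]
Hence $\liminf q\le4^\lambda$. If $\lambda=0$, each set $\{q>1+1/k\}$ has
logarithmic density zero, and a diagonal argument gives \eqref{eq:asym}.
\end{proof}

\section{Further remarks}\label{s:remarks}

Theorem \ref{t:main}(a) extends by linearity to any constructible function
$\sum m_W\Eu_{\bar W}$, with error at most $C\sum|m_W|\mu_{\bar W}(A_r)$.
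This gives an analytic version of the Euler characteristic formula of
\cite{ST}. In particular it applies to $\chi(Y\cap\bar B)$ for singular
$Y$.

\subsection{Fibres of entire functions}
Corollary \ref{c:order} applies to a large class of transcendental
hypersurfaces, by an averaged B\'ezout estimate of a classical kind.

\begin{proposition}
Let $f$ be a nonconstant entire function on $\bC^N$, of order $\lambda_f$.
For almost every $w\in\bC$, the fibre $Y_w=f^{-1}(w)$ has polar order at
most $N\lambda_f$. In particular \eqref{eq:asym} applies to it when
$\lambda_f=0$.
\end{proposition}

\begin{proof}
Let $h$ be holomorphic on $B_3\subset\bC^m$, with $|h|\le M$ and $M\ge2$.
Average over $w$ and $[l]$ with the Fubini--Study measures. The mean number
of critical points of $l$ on $\{h=w\}\cap B_1$ is, up to normalization,
\[
I=\int_{B_1\cap\{dh\ne0\}}dd^c\log(1+|h|^2)\wedge(dd^c\log|dh|^2)^{m-1}.
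\]
Where $|dh|\ge\tau>0$, we have
$dd^c\log|dh|^2\le2\,dd^c\log(\tau^2+|dh|^2)$.

We use the Chern--Levine--Nirenberg inequality \cite{CLN}: for
plurisubharmonic functions $u_i$ on $B_2$, one has
$\int_{B_1}dd^cu_1\wedge\dots\wedge dd^cu_m\le C\prod\sup_{B_2}|u_i|$.
With Cauchy's estimates, it bounds the contribution of $\{|dh|\ge1\}$ to
$I$ by $C(\log M)^m$. On $\{2^{-k-1}\le|dh|<2^{-k}\}$, $k\ge0$, the first
factor of the integrand is at most $C4^{-k}dd^c|x|^2$. This region
therefore contributes at most $C4^{-k}(k+\log M)^{m-1}$. Summing, we get
$I\le C(\log M)^m$.

Apply this to the restrictions of $f(rx)$ to the spaces $L_{i-1}$. With
$M(r)=2+\sup_{B_r}|f|$, we get
$\bE_w\,\mu_{Y_w}(B_r)\le C(\log M(3r))^N$. By the Borel--Cantelli lemma,
for almost every $w$ and all large $k$,
\[
\mu_{Y_w}(B_{2^k})\le k^2\bigl(\log M(3\cdot2^k)\bigr)^N. \qedhere
\]
\end{proof}

\subsection{The error term and the growth condition are optimal}
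Let $d\ge1$ and $\lambda>0$, and take
\[
Y=\bC^d\times\{m^{1/\lambda}\mid m=1,2,\dots\}\subset\bC^{d+1}.
\]
Only $\bar\alpha_Y^{(d+1)}$ is nonzero. If a unit vector $v$ spans $L_d$,
the points of $Y\cap L_d$ have norms $m^{1/\lambda}/|v_{d+1}|$. Hence
\[
P_Y(r)=\mu_Y(B_r)=\theta r^\lambda+O(1),\qquad
\theta=\bE|v_{d+1}|^\lambda\le\frac2{2+\lambda},
\]
and $Y$ has polar order $\lambda$. Every ball of $\cB_r$ with
$\Rea a_{d+1}\ge0$ meets at least $r^\lambda-1$ components of $Y$, each in
a convex set. These balls have probability $1/2$. Thus
\[
\cE_Y(r)\ge\bigl(\tfrac\lambda4-o(1)\bigr)\mu_Y(B_r),\qquad
\mu_Y(A_r)\sim(2^\lambda-2^{-\lambda})\,\mu_Y(B_r).
\]
So in every positive order, \eqref{eq:asym} can fail along every sequence
of radii. For $\lambda\le1$ we get
$\cE_Y(r)\ge(\frac16-o(1))\mu_Y(A_r)$. The bound in Theorem
\ref{t:main}(a) is therefore attained up to a constant, even when the shell
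carries an arbitrarily small proportion of the polar points.

\subsection{On the choice of the ball}
No estimate like \eqref{eq:main} holds for each individual ball. Take
$r=\sqrt2$ and $Y=\{xy=1+\tau x^k\}\subset\bC^2$, with $k$ fixed and
$\tau>0$ small. In the coordinate $x$, the set $Y\cap\bar B_r$ is given by
\[
(|x|^2-1)^2\le-2\tau\Rea x^k-\tau^2|x|^{2k}.
\]
Put $|x|^2=1+\sqrt\tau\,u$ and $\vartheta=\arg x$. As $\tau\to0$, this
domain converges smoothly to $\{u^2+2\cos k\vartheta\le0\}$, a union of $k$
disjoint discs. So $\Eu(Y\cap B_r)=k$. On the other hand, $Y$ converges
smoothly to $\{xy=1\}$ on compact sets, so $\mu_Y(B_{2r})\le5$ for small
$\tau$.

For curves, the centre need not move.

\begin{proposition}
If $d=1$, Theorem \ref{t:main}(a) and (c) hold for the concentric balls
$\{|x|^2<c\}$, with $c$ uniformly distributed in $[r^2,2r^2]$.
\end{proposition}

\begin{proof}
Only Lemma \ref{l:rim} has to be proved again, with $a=0$. The fibre $Z_x$
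is a projective space of dimension $n-1$. Let $\delta_0$ be the minimum of
$\delta$ on $Z_x$, and let $u$ be the distance in $Z_x$ to a point where it
is attained. Then $\delta\ge(\delta_0+u)/C$. The restriction of $\nu$ to
$T_xY$ has norm $|\nu|\delta_0$, so the bound \eqref{eq:jac} gains a factor
$\delta_0$. By \eqref{eq:sigma},
\[
\int_{Z_x}\int_0^1|{\rm Jac}\,G_0|\,d\sigma\,d\xi
\le C\int_{Z_x}\delta_0(\delta_0+u)^{1-2n}\,d\xi\le C .
\]
Let $II$ be the second fundamental form of $Y_\reg$. The density of
${\rm vol}_g$, relative to $d\xi$ and the area of $Y_\reg$, is
$t^2+|\xi(II)|^2$. This is a nonnegative Hermitian form in $\xi$, so its
maximum on $Z_x$ is at most $n$ times its mean. Integrating over
$Y_\reg\cap A$ gives $\bE\,\beta\le CV$.
\end{proof}

For $d\ge2$, Theorem \ref{t:main}(b) treats concentric balls when
$\mu_Y(A_r)$ is small. We have not been able to decide whether (a) holds in
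general with the mean taken over the radius alone.

\end{document}
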